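\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,cite}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Criteria for the propagation of singularities in quasilinear parabolic equations with degenerate absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study where solutions of equations modelled on
\[
(|u|^{p-1}u)_t-\dv(|\nabla u|^{p-1}\nabla u)+b(t,x)|u|^{\lambda-1}u=0,\qquad\lambda>p>0,
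\]
become infinite when the potential $b\ge0$ degenerates. We show that large values travel along the trajectories of an explicit control system, and, up to a constant in that system, only along them. For potentials which are flat functions of the distance to a finite network of rectifiable space-time curves, this determines the singular set exactly when $p\ge1$, by means of two integral tests. The case $p=1$ answers a problem of Shishkov and V\'eron. We also prove that their condition $\int_0t^{-1}\sqrt{\omega(t)}\,dt<\infty$ for $b=e^{-\omega(t)/t}$ is necessary for a point singularity to stay localized. For large solutions with a potential degenerating on a manifold at the final time, we obtain a localization criterion and two-sided estimates of the limiting profile. The coefficients are only measurable, and no comparison principle is needed.
\end{abstract}

\section{Introduction and formulation of main results}

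In the layer $S=[0,T]\times\R^n$, $n\ge1$, $T<\infty$, we consider the equation
\begin{equation}\label{eq}
P_p(u)+b(t,x)|u|^{\lambda-1}u=0,\qquad P_p(u):=(|u|^{p-1}u)_t-\dv a(t,x,u,\nabla u),
\end{equation}
where $\lambda>p>0$ and the Carath\'eodory field $a$ satisfies
\begin{equation}\label{str}
a(t,x,s,\xi)\cdot\xi\ge d_0|\xi|^{p+1},\qquad|a(t,x,s,\xi)|\le d_1|\xi|^p,\qquad d_0>0.
\end{equation}
The potential $b:\R^{1+n}\to[0,1]$ is a Borel function. Its values outside the domain of a solution may be chosen freely. We call $n,p,\lambda,d_0,d_1,T$ the known parameters.

Put $\sigma=p+1$, $\sigma'=\sigma/p$, and $\|z\|=\max\{|t|^{1/\sigma},|x|\}$ for $z=(t,x)$. Unless stated otherwise, distances in $\R^{1+n}$ and the open balls $\B(z,r)$ refer to this metric. The Euclidean distance in $\R^{1+n}$ is denoted by $\dist_e$, balls in $\R^n$ by $B(x,r)$, and $\B^+(z,r)=[t,t+r^\sigma)\times B(x,r)$.

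\begin{definition}
A solution in an open set is a locally bounded function $u$ which belongs to $C(I;L^\sigma(B))\cap L^\sigma(I;W^{1,\sigma}(B))$ for each compactly contained cylinder $I\times B$ and satisfies \eqref{eq} in distributions.

For a closed set $F\subset S$ (the source), $\U(F)$ is the class of solutions in $((0,T)\times\R^n)\setminus F$ such that
\begin{enumerate}
\item[i)] $u$ is bounded on $\{t\le T-\varepsilon,\ \dist(z,F)\ge\varepsilon\}$ for each $\varepsilon>0$;
\item[ii)] $(|u(t,\cdot)|-1)_+\to0$ in $L^1_{loc}(\{x:(0,x)\notin F\})$ as $t\to0$.
\end{enumerate}

A supersolution on $[t_0,T)$ is a function $u:[t_0,T)\times\R^n\to[0,\infty]$ whose truncations $v=\min\{u,m\}$, $m>0$, belong to $C([t_0,T);L^\sigma_{loc})\cap L^\sigma_{loc}((t_0,T);W^{1,\sigma}_{loc})$ and satisfy $P_p(v)+bv^\lambda\ge0$.
\end{definition}

Nothing is assumed about the growth of $u\in\U(F)$ near $F$. If $b$ is bounded away from zero, all such solutions obey a common bound away from $F$. If $b$ degenerates, a singularity may leave $F$. This has been studied in two settings.

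The first concerns the limit $u_\infty$, as $k\to\infty$, of the fundamental solutions $u_k$ of
\begin{equation}\label{heat}
u_t-\Delta u+bu^\lambda=0,\qquad u(0,\cdot)=k\delta_0 .
\end{equation}
Let $b=e^{-\omega(t)/t}$. For constant $\omega$ the singularity spreads over the whole initial plane \cite{MV}. Shishkov and V\'eron \cite{ShV1} proved, under some additional assumptions on $\omega$, that it stays at the origin if
\begin{equation}\label{dini}
\int_0t^{-1}\sqrt{\omega(t)}\,dt<\infty .
\end{equation}
The necessity of \eqref{dini} is recorded as open in \cite{Sh2}. For $b=\exp(-\omega(|x|)/|x|^2)$, propagation along the time axis is decided by $\int_0s^{-1}\omega(s)\,ds$, see \cite{ShV2,MSh2}. Elliptic analogues are in \cite{MSh1,Sh2}.

In \cite{ShV2} Shishkov and V\'eron posed the problem of finding the singular set of $u_\infty$ when $b$ vanishes on a general space-time curve $\Gamma$. They expected an answer in terms of the parabolic distance to $\Gamma$ and the slope of $\Gamma$. In \cite{ShV3} they considered $b=e^{-\ell(r)}$, where $r$ is such a distance. They proved propagation along $W^{2,\infty}$ graphs $x=x(t)$, and along a line in the initial plane, when $\liminf_{r\to0}r^2\ell(r)>0$. They also conjectured that a singularity never passes a point where $\Gamma$ turns backward in time.

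The second setting concerns large solutions in a cylinder $(0,T)\times\Omega$ when $b$ vanishes at $t=T$ \cite{DPP,Sh1,ShY,Y}. It is closely related to boundary regimes with peaking \cite{SGKM}. For equation \eqref{eq}, Shishkov and Yevgenieva \cite{ShY} estimated the limiting profile from above when $b$ is bounded below by the product of a function of $t$ and a function of $\dist(x,\partial\Omega)$. They left for later work the case of degeneration on a manifold in $\{t=T\}$.

We treat both settings by one principle.

\begin{definition}
A width function is a positive continuous nonincreasing function $R$ on $\R$ such that $R(L)\to0$ and $\ln R(L)=o(L)$ as $L\to\infty$. For $K>0$, a $K$-path is a Lipschitz curve $z(L)=(t(L),x(L))$, $L_1\le L\le L_0$, in $[0,T)\times\R^n$ such that
\begin{equation}\label{path}
-t'(L)=Kf(L)^\sigma,\qquad|x'(L)|\le Kf(L)\qquad\text{a.e.}
\end{equation}
for some function $f\ge0$. It starts at $z(L_0)$ and ends at $z(L_1)$.
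\end{definition}

The parameter $L$, which we call the level, plays the role of $\ln u$ and decreases as time goes on. Only large levels will matter.

\begin{theorem}\label{T1}
Let $R$ be a width function.

{\rm(a)} Let $A\ge1$, and let $G\subset\R^{1+n}$ be a set, possibly empty, such that
\begin{equation}\label{por}
\begin{gathered}
\text{for all $z\in G$ and $L\ge A$, the ball $\B(z,R(L))$ contains}\\
\text{a ball of radius $R(L)/A$ on which $b\ge e^{-L}$.}
\end{gathered}
\end{equation}
There are $K_1,C$, depending only on $A$ and the known parameters, and $N_0$, depending also on $R$, with the following property. Let $N\ge N_0$, $u\in\U(F)$, and let $z_0$ be a Lebesgue point of $u$ with
\[
|u(z_0)|>e^{CN},\qquad\dist(z_0,F)>3R(N).
\]
Then there is a $K_1$-path with $L_1\ge N$ which starts within distance $R(N)$ of $F$, ends within distance $R(N)$ of $z_0$, and satisfies
\begin{equation}\label{weak}
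\inf_{\B(z(L),R(L))}b<e^{-L}\ \text{ for all }L,\qquad f(L)\le R(L)\ \text{ for a.e. $L$ with }z(L)\in G.
\end{equation}

{\rm(b)} Let $0<\theta\le1/(\lambda-p)$. There are $K_0\in(0,\frac12]$, depending only on $\theta$ and the known parameters, and $N_0$, depending also on $R$, with the following property. Let a $K_0$-path with $L_1\ge N_0$ satisfy
\begin{equation}\label{strong}
\sup_{\B^+(z(L),R(L))}b\le e^{-L}\ \text{ for all }L,\qquad f(L)\le R(L)\ \text{ for a.e. }L.
\end{equation}
If $u$ is a supersolution on $[t(L_0),T)$ and $u(t(L_0),\cdot)\ge e^{\theta L_0}$ in $B(x(L_0),R(L_0))$, then $u(t(L_1),\cdot)\ge e^{\theta L_1/4}$ a.e.\ in a neighborhood of $x(L_1)$.
\end{theorem}

\begin{remark}
Suppose that \eqref{por} holds with $G=\R^{1+n}$, and that $b\le e^{-L/A}$ on each ball of radius $R(L)$ on which $\inf b<e^{-L}$. Then the path in (a), parametrized by $L/A$, satisfies \eqref{strong} for the width $R(A\,\cdot)$. So (a) and (b) are converse to each other, except for the value of $K$. This applies to $b=e^{-\ell(\dist(z,\Gamma))}$ with $\ell$ as in \eqref{flat} below and $\ell(r)\le C\ell(2r)$, for any closed $\Gamma$ such that each small ball contains a ball of comparable radius missing $\Gamma$. The criteria below do not depend on the value of $K$.
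\end{remark}

We turn to point singularities. Let $\ell:(0,\infty)\to(0,\infty)$ be continuous and strictly decreasing, with
\begin{equation}\label{flat}
\ell(r)/|\ln r|\to\infty\quad\text{as }r\to0,\qquad\ell(0):=\infty .
\end{equation}
Let $\Gamma\subset S$ be a closed set containing the origin. Denote by $\delta(z)$ the distance from $z=(t,x)$ to $\Gamma$, and by $\delta_-(z)$ its distance to $\{(t',x')\in\Gamma:t'\le t\}$. We assume that for some $A\ge1$
\begin{equation}\label{pot}
\exp\big(-A\ell(\delta(z))\big)\le b(z)\le\exp\big(-A^{-1}\ell(A\delta_-(z))\big)\qquad\forall z\in S.
\end{equation}
This includes $b=e^{-\ell(\delta)}$ and the potentials $e^{-\ell(r)}$ of \cite{ShV3}.

We say that a sequence of nonnegative solutions $u_k$ \emph{has a point source} if
\begin{enumerate}
\item[(S1)] $u_k\in\U(\{0\}\times\{|x|\le\varepsilon_k\})$ with $\varepsilon_k\to0$;
\item[(S2)] for some $\theta>0$, $r_k\to0$ and $t_k\in[0,r_k^\sigma]$, the function $u_k$ is a supersolution on $[t_k,T)$ and $u_k(t_k,\cdot)\ge e^{\theta\ell(3Ar_k)}$ in $B(0,r_k)$.
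\end{enumerate}
Bounded nonnegative solutions with initial data $m_k\mathbf 1_{B(0,r_k)}$, $\ln m_k\ge\ell(r_k)$, form such a sequence. So do the solutions of \eqref{heat}, for every $\lambda>1$ (Lemma \ref{Ldirac}). The singular set of the sequence is
\[
\Sigma=\Big\{z\in S:\ \limsup_{k\to\infty}\ \esssup_{\B(z,r)\cap S}u_k=\infty\ \ \forall r>0\Big\}.
\]
Introduce the integrals
\[
I_1=\int_0^1\ell(r)r^p\,dr,\qquad I_2=\int_0^1\ell(r)^{\frac p{p+1}}\,dr,\qquad I_3=\int_0^1\ell(r)\,dr .
\]
By a network we mean a connected union of finitely many simple rectifiable arcs which meet only at their endpoints.

\begin{theorem}\label{T2}
Let $\Gamma\subset[0,T)\times\R^n$ be a network, let \eqref{flat}, \eqref{pot} hold, and let $u_k$ have a point source. Let $\Gamma_+$ be the set of points reached from the origin by rectifiable curves in $\Gamma$ along which $t$ is nondecreasing. Then
\[
\Sigma=\begin{cases}
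\{0\}&\text{if }I_1<\infty,\ I_2<\infty,\\
\Gamma_+\cap\{t=0\}&\text{if }I_1<\infty,\ I_2=\infty,\\
\Gamma_+&\text{if }I_1=\infty,\ I_2=\infty .
\end{cases}
\]
For $p\ge1$ no other case occurs. If $p<1$ and $I_2<\infty=I_1$, then $\Sigma$ contains every Lipschitz graph $x=x(t)$ in $\Gamma$ issuing from the origin, and each point of $\Sigma$ is reached from the origin by a curve in $\Gamma$ along which $t$ is strictly increasing.
\end{theorem}

In the last case we claim only these two inclusions. The inclusion $\Sigma\subset\Gamma_+$ uses only (S1) and the left inequality in \eqref{pot}. That inequality holds with some $\ell$ whenever $b$ is bounded away from zero outside each neighborhood of $\Gamma$. Hence the conjecture of \cite{ShV3} on turning points is true for all such potentials.

A set $M\subset\R^n$ is called porous if each ball of radius $r\le1$ contains a ball of radius $cr$ disjoint from $M$, with a fixed $c>0$. Compact $C^1$ submanifolds of dimension less than $n$ are porous.

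\begin{theorem}\label{T3}
Let \eqref{flat}, \eqref{pot} hold and let $u_k$ have a point source. Let $M\subset\R^n$ be a closed set each point of which is joined to $0$ by a rectifiable curve in $M$.

{\rm(a)} If $\Gamma=\{0\}\times M$, then $\Sigma=\{0\}$ for $I_2<\infty$, and $\Sigma=\Gamma$ for $I_2=\infty$.

{\rm(b)} If $\Gamma=[0,T]\times M$ and $M$ is porous, then $\Sigma=\{0\}$ for $I_3<\infty$, $\Sigma=\{0\}\times M$ for $I_1<\infty=I_3$, and $\Sigma=\Gamma$ for $I_1=\infty$.
\end{theorem}

\begin{corollary}\label{C1}
Let $b=e^{-\omega(t)/t}$ in \eqref{heat}, where $\omega(t)/t$ is positive, continuous and nonincreasing, and $\omega(t)/(t|\ln t|)\to\infty$ as $t\to0$. Then the origin is the only singular point of $u_\infty$ if and only if \eqref{dini} holds. Otherwise
\[
u_\infty(t,x)=U(t):=\Big((\lambda-1)\int_0^tb(s)\,ds\Big)^{-\frac1{\lambda-1}}.
\]
\end{corollary}

Finally we consider degeneration at the final time. Let $\Omega$ be a bounded $C^2$ domain, $Q=(0,T)\times\Omega$ and $d(x)=\dist(x,\partial\Omega)$. A solution $u\ge0$ in $Q$ is large if $u\to\infty$ as $d(x)\to0$, locally uniformly in $t\in(0,T)$. Let $M\subset\overline\Omega$ be a compact porous set each point $x$ of which is joined to $\partial\Omega$ by a curve in $M$ of length at most $Ad(x)$. An example is a connected submanifold meeting $\partial\Omega$ transversally. Let $\tau$ and $w$ be width functions. We assume that for all $L\ge A$
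\begin{equation}\label{fin}
\begin{gathered}
Q\cap\{b\le e^{-AL}\}\subset\Pi(L)\subset\{b\le e^{-L/A}\},\\
\Pi(L):=\{(t,x)\in Q:\ T-t\le\tau(L),\ \dist(x,M)\le w(L)\}.
\end{gathered}
\end{equation}
Thus the rates of degeneration in time and in space are independent. Put $w_0=\min\{w,\tau^{1/\sigma}\}$ and
\begin{equation}\label{D}
D(N)=\sup\Big\{\int_N^Lh\,ds:\ L>N,\ 0\le h\le w_0,\ \int_N^Lh^\sigma ds\le\tau(L)\Big\}\in(0,\infty].
\end{equation}

\begin{theorem}\label{T4}
Under these assumptions there are $c,C,N_0>0$, independent of $u$, such that the following holds for all $N\ge N_0$.

{\rm(a)} Every solution in $Q$ satisfies $|u(t,x)|\le e^{CN}$ at a.e.\ point with $t>T/2$ at which $d(x)>CD(N)$ or $\min\{d(x),\dist(x,M)\}>Cw(N)$.

{\rm(b)} If $u$ is a large solution, $x\in M\cap\Omega$ and $d(x)<cD(N)$, then $u(t,\cdot)\ge e^{cN}$ a.e.\ near $x$ for all $t$ close to $T$.
\end{theorem}

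The function $D$ is nonincreasing. Let $D_\infty$ be its limit at infinity. By Theorem \ref{T4}, the set of interior blow-up points of a large solution at $t=T$ lies between $M\cap\{0<d<cD_\infty\}$ and $M\cap\{0<d\le CD_\infty\}$. So $D_\infty=0$, $0<D_\infty<\infty$ and $D_\infty=\infty$ correspond to the LS-, S- and HS-regimes of \cite{SGKM} along $M$.

The proofs adapt several classical ideas: exponential weights \cite{Ag}, the use of control problems to describe $\ln u$ \cite{ES}, and Harnack chains \cite{AS}. The idea of carrying a singularity through successively wider tubes appears, for straight tubes, in \cite{MSh1,MSh2,Sh2}. The main new ingredient is an Agmon weight given by a control problem whose cost depends on the current level. It treats all scales in a single energy estimate.

\section{Weighted energy inequality and local estimates}

We use the standard chain rule for the time derivative, see \cite[Lemma 1.5]{AL} and \cite[Section 3 and Appendix A]{BDL}. It allows us to test \eqref{eq} with monotone Lipschitz functions of $u$ multiplied by cut-off functions. In particular, if $u$ is a solution, then $v=\max\{\pm u,1\}$ satisfies $P_p(v)\le0$. If also $u\ge0$, then $v=\min\{u,m\}$ satisfies $P_p(v)+bv^\lambda\ge0$.

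For a solution $u$ put
\[
\varphi=1+p\int_0^{|u|}s^{p-1}(s-1)_+\,ds,\qquad\beta=\frac{\lambda-p}{\lambda+1}.
\]
The function $\varphi$ is comparable to $\max\{|u|,1\}^\sigma$.

\begin{lemma}\label{Lw}
There are $k_0,C$, depending only on the known parameters, with the following property. Let $\Phi:S\to[0,\infty)$ and $Y:S\to\R^n$ be bounded and Lipschitz, and let
\begin{equation}\label{HJ}
\Phi_t+\dv Y\ge k_0\big(|\nabla\Phi|^\sigma+|Y|^{\sigma'}\big)-be^{\beta\Phi}\qquad\text{a.e.\ in }S.
\end{equation}
Let $u\in\U(F)$, and let $\xi:S\to[0,1]$ be a Lipschitz function whose support has positive distance from $F$. Then for $t<T$, $x_0\in\R^n$ and $d\mu=e^{-|x-x_0|}dx$,
\begin{equation}\label{en}
\int(\varphi e^{-\Phi}\xi^\sigma)(t,\cdot)\,d\mu\le C+C\int_0^t\!\!\int\varphi e^{-\Phi}\big(|\nabla\xi|^\sigma+|\xi_t|\big)\,d\mu\,dt'.
\end{equation}
\end{lemma}

\begin{proof}
Put $v=\max\{|u|,1\}$, $X=|\nabla v|/v$ and $J=(v-1)(\operatorname{sign}u)\,a(t,x,u,\nabla u)$. The chain rule and \eqref{str} give
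\[
\varphi_t-\dv J\le-d_0|\nabla v|^\sigma-bv^\lambda(v-1)\le-c\varphi X^\sigma-cb\varphi^{\frac{\lambda+1}\sigma}+C,
\]
and we have $|J|\le C\varphi X^p$, $|\nabla\varphi|\le C\varphi X$. We test this inequality with $e^{-\Phi}\eta^\sigma$, where $\eta=\xi\,(e^{-|x-x_0|/\sigma}-\varepsilon)_+$. We then subtract the identity $\int\dv(\varphi e^{-\Phi}\eta^\sigma Y)\,dx=0$. The result is
\begin{align*}
\frac d{dt}\int\varphi e^{-\Phi}\eta^\sigma dx\le{}&\int\varphi e^{-\Phi}\Big[C\eta^p(X^p+|Y|)(\eta|\nabla\Phi|+|\nabla\eta|)+C\eta^\sigma X|Y|\\
&\qquad\qquad-c\eta^\sigma X^\sigma-\eta^\sigma(\Phi_t+\dv Y)+\sigma\eta^p|\eta_t|\Big]dx\\
&+\int e^{-\Phi}\eta^\sigma\big(C-cb\varphi^{\frac{\lambda+1}\sigma}\big)dx .
\end{align*}
By Young's inequality and \eqref{HJ} with a large $k_0$, the square bracket is at most
\[
\eta^\sigma be^{\beta\Phi}+C|\nabla\eta|^\sigma+\sigma\eta^p|\eta_t|.
\]
The exponent conjugate to $(\lambda+1)/\sigma$ is $1/\beta$, so $\varphi e^{\beta\Phi}-c\varphi^{(\lambda+1)/\sigma}\le Ce^\Phi$. Hence
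\[
\frac d{dt}\int\varphi e^{-\Phi}\eta^\sigma dx\le C\int\eta^\sigma dx+C\int\varphi e^{-\Phi}\big(|\nabla\eta|^\sigma+\eta^p|\eta_t|\big)dx .
\]
We integrate from $0$, where $\varphi=1$, and let $\varepsilon\to0$. This is allowed because $u$ is bounded on the support of $\xi$ up to time $t$. Gronwall's lemma now gives \eqref{en}.
\end{proof}

We also need two known local estimates for the operator $P_p$.

\begin{lemma}\label{Lloc}
There are $C$, $C_0>2$ and $\alpha_0,\eta_0\in(0,1)$, depending only on $n,p,d_0,d_1$, such that the following holds for bounded weak sub- and supersolutions $v\ge0$.

{\rm(i)} If $P_p(v)\le0$ in $Z_r=(s-r^\sigma,s)\times B(y,r)$, then
\[
\esssup_{Z_{r/2}}v^\sigma\le Cr^{-n-\sigma}\int_{Z_r}v^\sigma\,dx\,dt.
\]

{\rm(ii)} Let $P_p(v)\ge0$ in $(s,s')\times B(y,C_0r)$, where $s'>s+\alpha_0r^\sigma$, and let $v$ be continuous in $L^\sigma$ up to $t=s$. If $v(s,\cdot)\ge m$ in $B(y,r)$, then $v(s+\alpha_0r^\sigma,\cdot)\ge\eta_0m$ a.e.\ in $B(y,2r)$.
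\end{lemma}

Part (i) is Moser's estimate \cite{Tr,KK}, whose proof uses only \eqref{str}. Part (ii) is the expansion of positivity \cite[Proposition 4.1]{BDL}. One applies it at a time slightly later than $s$, at which $v\ge m/2$ on half of $B(y,r)$.

\section{Proof of Theorem \ref{T1}: upper estimate}

Here we prove part (a). The constants $c,C$ depend only on $A$ and the known parameters. The same is true of $K=K_1\ge1$, which is fixed in Step 3. We then take $N_0\ge A$ so large that
\begin{equation}\label{N0}
12\sigma Ke^{-L/\sigma}\le R(L)\le\tfrac13\qquad\forall L\ge N_0 .
\end{equation}
The number $\bar N>N$ will be chosen in Step 4. It depends on $u$, but $c$, $C$ and $K$ do not depend on it.

\medskip\noindent\textbf{Step 1. The value function.}
Choose Lipschitz functions $g:\R^{1+n}\to[N,\bar N]$ and $\pi:\R^{1+n}\to[0,1]$ such that
\begin{align*}
&g=\bar N\text{ where }\dist_e(\cdot,F)\le2e^{-N},&&g=N\text{ where }\dist_e(\cdot,F)\ge3e^{-N},\\
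&\pi=1\text{ on }G,&&\pi=0\text{ where }\dist(\cdot,G)\ge R(\bar N+2).
\end{align*}
The distance to the empty set is $\infty$. Put $Z(L)=\{b<e^{-L}\}$ and
\[
H(z,L)=1+R(L)^{-\sigma}\pi(z)+e^L\min\{1,\,e^L\dist_e(z,Z(L))\}.
\]
The function $H$ is nondecreasing in $L$. It is Lipschitz in $z$, uniformly for $L\le\bar N$. Its last term vanishes unless $b(z)\ge e^{-L}$, so
\begin{equation}\label{Hb}
H(z,L)\le1+R(L)^{-\sigma}\pi(z)+e^{2L}b(z).
\end{equation}
By a trajectory we mean an absolutely continuous pair $(\gamma,L):[t_0,t_1]\to\R^n\times\R$, $0\le t_0\le t_1\le T$, such that
\begin{equation}\label{traj}
L(t_0)\le g(t_0,\gamma(t_0)),\qquad-K\dot L\ge|\dot\gamma|^{\sigma'}+H\big((t,\gamma),L\big)\quad\text{a.e.}
\end{equation}
For $z\in S$ let $W(z)$ be the supremum of $L(t_1)$ over all trajectories with $(t_1,\gamma(t_1))=z$. Then $N\le g\le W\le\bar N$.

The function $W$ is Lipschitz. Indeed, let $z,z+h\in S$, $h=(h_0,h')$, and take a trajectory ending at $z$. Below $C'$ may depend on $g$, $H$ and $K$. By \eqref{traj} and Young's inequality, $\frac d{dt}(L-g(t,\gamma))\le C'$. Delete the part of the trajectory on which $t+h_0<0$, if there is one. At the start of the remaining part we have $L\le g+C'|h|$. Translate this part by $h$ and replace $L$ by $L-C'|h|(1+t)$, with a larger $C'$. Since $H$ is monotone in $L$ and Lipschitz in $z$, we obtain a trajectory ending at $z+h$. Hence $W(z+h)\ge W(z)-C'(1+T)|h|$.

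Next, prolong an almost optimal trajectory ending at $z=(t,x)$ with a constant velocity $v$ for a short time $s$. This gives
\[
W(t+s,x+sv)\ge W(z)-sK^{-1}\big(|v|^{\sigma'}+H(z,W(z))\big)-O(s^2).
\]
At a point of differentiability we let $s\to0$ and optimize in $v$. Thus
\begin{equation}\label{W}
W_t\ge cK^p|\nabla W|^\sigma-K^{-1}H(z,W)\qquad\text{a.e.\ in }S.
\end{equation}

\medskip\noindent\textbf{Step 2. Correctors.}
Fix an integer $j\in[N,\bar N+2]$ and put $r=R(j)$. Take a maximal $r$-separated subset $\{z_i\}$ of $G$. By \eqref{por} there are balls $\B(y_i,r/A)\subset\B(z_i,r)$ on which $b\ge e^{-j}$. The balls $\B(y_i,3r)$ cover $\{\pi>0\}$.

Put $\varrho_0=A^{-\sigma}$ and $\varrho_1=2\cdot3^\sigma$. With $|z|$ the Euclidean norm, define a compactly supported Lipschitz field on $\R^{1+n}$ by
\[
V(z)=(V_0,V')(z)=-z\,\Big(\Big(\frac{\varrho_1}{\max\{|z|,\varrho_0\}}\Big)^{n+2}-1\Big)_+ .
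\]
For $\varrho_0<|z|<\varrho_1$ its space-time divergence equals $(\varrho_1/|z|)^{n+2}+n+1\ge1$. For $|z|<\varrho_0$ the divergence is at least $-C$. Write $y_i=(t_i,x_i)$ and $\hat z_i=((t-t_i)/r^\sigma,(x-x_i)/r)$, and set
\[
\psi_j=\sum_iV_0(\hat z_i),\qquad Y_j=r^{-p}\sum_iV'(\hat z_i),\qquad q_j=r^{-\sigma}\mathbf 1_{\bigcup_i\{|\hat z_i|<\varrho_1\}} .
\]
The sets $\{|\hat z_i|<\varrho_1\}$ contain $\B(y_i,3r)$ and have overlap at most $C$. Also $\{|\hat z_i|<\varrho_0\}\subset\B(y_i,r/A)$, and $r^{-\sigma}\le e^j$ by \eqref{N0}. Therefore, almost everywhere,
\begin{equation}\label{cor}
\begin{gathered}
|\psi_j|\le C,\qquad|\nabla\psi_j|^\sigma+|Y_j|^{\sigma'}\le Cq_j,\qquad q_j\ge R(j)^{-\sigma}\pi,\\
\partial_t\psi_j+\dv Y_j\ge q_j-Ce^{2j}b .
\end{gathered}
\end{equation}

\medskip\noindent\textbf{Step 3. The weight.}
Let $\phi\ge0$ be smooth and positive exactly on $(-2,0)$, and put $\chi=\phi^\sigma/\sum_{j\in\mathbb Z}\phi^\sigma(\cdot-j)$. The integer translates of $\chi$ sum to $1$, and $|\chi'|^{\sigma'}\le C\chi$. Write $\chi_j=\chi(W-j)$ and $\chi_j'=\chi'(W-j)$. These functions vanish unless $W<j<W+2$. With $k_1=2/\beta$ and a small $\varepsilon>0$, define
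\[
\Phi=k_1W+t+1+\varepsilon\sum_j\chi_j\psi_j,\qquad Y=\varepsilon\sum_j\chi_jY_j,\qquad q=\sum_j\chi_jq_j .
\]
Then $q\ge R(W)^{-\sigma}\pi$. If $\varepsilon$ is small, we have
\begin{equation}\label{PhiW}
k_1W\le\Phi\le k_1W+T+2,\qquad\Theta:=k_1+\varepsilon\sum_j\chi_j'\psi_j\in[1,2k_1].
\end{equation}
Differentiation gives
\[
\Phi_t+\dv Y=\Theta W_t+1+\varepsilon\sum_j\chi_j(\partial_t\psi_j+\dv Y_j)+\varepsilon\sum_j\chi_j'\,\nabla W\cdot Y_j .
\]
The last term is at most $|\nabla W|^\sigma+C\varepsilon^{\sigma'}q$ in modulus. By \eqref{Hb}, \eqref{W} and \eqref{cor},
\begin{align*}
\Phi_t+\dv Y\ge{}&(cK^p-1)|\nabla W|^\sigma+\Big(1-\frac{2k_1}K\Big)\\
&+\Big(\varepsilon-C\varepsilon^{\sigma'}-\frac{2k_1}K\Big)q-\Big(C\varepsilon+\frac{2k_1}K\Big)e^{2W}b .
\end{align*}
On the other hand,
\[
|\nabla\Phi|^\sigma+|Y|^{\sigma'}\le C|\nabla W|^\sigma+C(\varepsilon^\sigma+\varepsilon^{\sigma'})q,\qquad e^{2W}\le e^{\beta\Phi}.
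\]
Since $\sigma,\sigma'>1$, we obtain \eqref{HJ} by fixing first $\varepsilon$ small and then $K$ large.

\medskip\noindent\textbf{Step 4. The estimate of $u$.}
Let $z_0=(\bar t,x_0)$. Take a Lipschitz function $\xi:S\to[0,1]$ equal to $0$ where $\dist_e(\cdot,F)\le e^{-N}$ and to $1$ where $\dist_e(\cdot,F)\ge2e^{-N}$. On the set where the derivatives of $\xi$ do not vanish, $\Phi\ge k_1\bar N$, and $u$ is bounded for $t\le\bar t$. So we can fix $\bar N$ such that the last integral in \eqref{en} is at most $1$ for $t\le\bar t$.

Put $r=R(N)$ and $Z_r=(\bar t-r^\sigma,\bar t)\times B(x_0,r)$. By \eqref{N0}, $\xi=1$ on $Z_r\cap S$. Suppose that $W\le N$ on $Z_r\cap S$. Then \eqref{en} and \eqref{PhiW} give $\int_{B(x_0,r)}\varphi\,dx\le Ce^{k_1N}$ at the corresponding times. The functions $\max\{\pm u,1\}$, extended by $1$ for $t\le0$, satisfy $P_p(v)\le0$ in $Z_r$. Lemma \ref{Lloc}(i) yields
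\[
|u(z_0)|^\sigma\le Cr^{-n}e^{k_1N}\le Ce^{(n+k_1)N}.
\]
This contradicts the hypothesis if the constant $C$ in the theorem is large enough. Hence some trajectory ends in $Z_r$ with a final level $L_1>N$. Its initial level $L^*$ also exceeds $N$, so it starts where $g>N$. By \eqref{N0}, it starts within distance $R(N)/4$ of $F$.

\medskip\noindent\textbf{Step 5. The path.}
Parametrize this trajectory by its level $L\in[L_1,L^*]$, and define $f$ by $f^{-\sigma}=-K\dot L$. By \eqref{traj}, $f^{-\sigma}\ge H\ge1$ and $|\dot\gamma|\le f^{-p}$. So we obtain a $K$-path, and $f\le R(L)$ for a.e.\ $L$ with $z(L)\in G$.

Call a level $L$ good if $\dist_e(z(L),Z(L))<e^{-L}$. At almost every other level $f\le e^{-L/\sigma}$. Hence, if $(L,L')$ contains no good level, then
\begin{equation}\label{gap}
\|z(L)-z(L')\|\le\sigma Ke^{-L/\sigma}\le R(L)/4 .
\end{equation}
Since $\dist(z_0,F)>3R(N)$, good levels exist. Choose a good level $L_0$ so close to their supremum that $\|z(L_0)-z(L^*)\|\le R(N)/2$, and restrict the path to $[L_1,L_0]$.

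For each $L\le L_0$, by \eqref{gap} and continuity, there is a good level $L'\ge L$ with $\|z(L)-z(L')\|\le R(L)/2$. Since $Z(L')\subset Z(L)$, we get
\[
\dist(z(L),Z(L))\le R(L)/2+e^{-L/\sigma}<R(L).
\]
This proves \eqref{weak} and part (a).\qed

\section{Proof of Theorem \ref{T1}: lower estimate}

Here we prove part (b). Write $K=K_0$ and $C_1=C_0+1$, where $C_0$ is from Lemma \ref{Lloc}. The constant $K$ is fixed at the end of the proof. After that, $N_0\ge1$ is taken so large that
\begin{equation}\label{N1}
(C_1+L)e^{-KL}<R(L)\le1\qquad\forall L\ge N_0 .
\end{equation}
By \eqref{path} and H\"older's inequality,
\begin{equation}\label{hol}
|x(L)-x(L')|\le(K|L-L'|)^{1/\sigma'}\,|t(L)-t(L')|^{1/\sigma}.
\end{equation}

\medskip\noindent\textbf{Step 1. The radius.}
The path may not leave enough time for positivity to spread over balls of radius $R(L)$. We therefore use the smaller radius $\rho$ given by
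\[
\rho(L)^\sigma=\min_{L\le L'\le L_0}\big\{(R(L')/C_1)^\sigma+t(L)-t(L')\big\}.
\]
We have $\rho\le R/C_1$. The function $\rho$ is nonincreasing and $\rho^\sigma-t$ is nondecreasing, so $\rho^\sigma$ is Lipschitz. On the open set $\{\rho<R/C_1\}$ the function $\rho^\sigma-t$ is locally constant. Elsewhere $|t'|\le KC_1^\sigma\rho^\sigma$, because $f\le R$. Consequently the positive increasing function
\[
\nu(L)=KC_1^\sigma L+\sigma\ln(1/\rho(L))\qquad\text{satisfies}\qquad|t'|\le\rho^\sigma\nu'\ \text{ a.e.}
\]
Put $\Lambda(L)=\max\{L,K^{-1}\ln(1/\rho(L))\}$. We claim that $\Lambda(L)\le L_0$ and
\begin{equation}\label{small}
b\le e^{-\Lambda(L)}\quad\text{in }\B^+(z(L),C_1\rho(L)).
\end{equation}
If $\Lambda=L$, this follows from \eqref{strong}. Otherwise $\rho=e^{-K\Lambda}$. Let $L'$ give the minimum in the definition of $\rho(L)$. By \eqref{N1}, $R(L')\le C_1\rho<R(\Lambda)$, so $L<\Lambda<L'\le L_0$. Hence $0\le t(L)-t(\Lambda)\le\rho^\sigma$, and \eqref{hol} gives $|x(L)-x(\Lambda)|\le\Lambda\rho$. Using \eqref{N1} again, we find $\B^+(z(L),C_1\rho)\subset\B^+(z(\Lambda),R(\Lambda))$. Now \eqref{small} follows from \eqref{strong}.

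\medskip\noindent\textbf{Step 2. The chain.}
Fix $\varepsilon>0$ with $2\varepsilon\le\alpha_0$ and $2(2\varepsilon)^{1/\sigma'}\le1$. Choose levels $L_0=l_0>l_1>\dots>l_J=L_1$ with $\nu(l_i)-\nu(l_{i+1})=\varepsilon$, except that the last difference may be smaller. Denote by $t_i,x_i,\rho_i,\Lambda_i$ the values at $l_i$, and put $\Delta_i=t_{i+1}-t_i$.

Since $\rho_{i+1}^\sigma\le e^\varepsilon\rho_i^\sigma$, we have $\Delta_i\le2\varepsilon\rho_i^\sigma$. Also $\rho_{i+1}^\sigma-\rho_i^\sigma\le\Delta_i$. Together with \eqref{hol} this gives
\[
|x_{i+1}-x_i|\le\varepsilon^{1/\sigma'}\Delta_i^{1/\sigma},\qquad\rho_{i+1}-\rho_i\le\Delta_i\rho_i^{-p}\le(2\varepsilon)^{1/\sigma'}\Delta_i^{1/\sigma}.
\]
So $r=(\Delta_i/\alpha_0)^{1/\sigma}$ satisfies $r\le\rho_i$ and $B(x_{i+1},\rho_{i+1})\subset B(x_i,\rho_i+r)$.

Let $m_i$ be the essential infimum of $u(t_i,\cdot)$ on $B(x_i,\rho_i)$, and let $m=\min\{m_i,e^{\theta\Lambda_i}\}$. By \eqref{small}, $bm^{\lambda-p}\le1$ in $\B^+(z(l_i),C_1\rho_i)$. In this set, for $t<T$, the function $v=e^{(t-t_i)/p}\min\{u,m\}$ therefore satisfies $P_p(v)\ge0$, with the field $a$ replaced by
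\[
e^{t-t_i}a\big(t,x,e^{-(t-t_i)/p}s,e^{-(t-t_i)/p}\xi\big).
\]
This field obeys \eqref{str} with the same constants. If $\Delta_i>0$, we apply Lemma \ref{Lloc}(ii) to all balls $B(y,r)\subset B(x_i,\rho_i)$ and obtain
\[
m_{i+1}\ge\eta_1\min\{m_i,e^{\theta\Lambda_i}\},\qquad\eta_1=\eta_0e^{-1/p}.
\]
If $\Delta_i=0$, this inequality is trivial. Since $\Lambda_0=L_0$, we have $m_0\ge e^{\theta\Lambda_0}$. Iteration gives
\[
m_J\ge\min_{i<J}\eta_1^{J-i}e^{\theta\Lambda_i},\qquad\text{where}\quad J-i\le1+\frac{\nu(l_i)}\varepsilon\le1+\frac{(C_1^\sigma+\sigma)K\Lambda_i}\varepsilon .
\]
Fix $K\le\frac12$ with $\varepsilon^{-1}(C_1^\sigma+\sigma)K\ln(1/\eta_1)\le\theta/2$. Since $\Lambda_i\ge L_1$, we get $m_J\ge\eta_1e^{\theta L_1/2}$. This is at least $e^{\theta L_1/4}$ if $N_0$ is large.\qed

\section{Propagation of point singularities: proofs of Theorems \ref{T2} and \ref{T3}}

In this section $w$ is a width function equal to the inverse of $\ell$ for large $L$. It exists by \eqref{flat}. By Fubini's theorem and monotonicity, $I_1$, $I_2$, $I_3$ are finite exactly when
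\begin{equation}\label{ser}
\int^\infty R^\sigma dL,\qquad\sum_{j\ge0}2^{jp/\sigma}R(2^j),\qquad\int^\infty R\,dL,
\end{equation}
respectively, are finite. Here $R$ is any function of the form $R(L)=c_1w(c_2L)$.

\subsection*{Upper bounds for $\Sigma$}

Put $b=1$ outside $S$, and let $R(L)=c_1w(L/A)$ with $c_1\ge1$. Let $\bar z=(\bar t,\bar x)\in\Sigma\setminus\{0\}$. Along a subsequence, $u_k\to\infty$ at Lebesgue points tending to $\bar z$. For any $G$ satisfying \eqref{por} with some constant, Theorem \ref{T1}(a) and (S1) give a sequence of $K_1$-paths with $L_1\to\infty$. Their starting points tend to $0$ and their endpoints tend to $\bar z$. By \eqref{weak} and \eqref{pot},
\begin{equation}\label{near}
\delta(z(L))\le2R(L).
\end{equation}
In particular $\Sigma\subset\Gamma$.

We record one estimate. Suppose that $|t(L)-t^*|\le(2R(L))^\sigma$ on a subarc of a path, for some fixed $t^*$. Applying \eqref{hol} on each interval $[2^j,2^{j+1}]$, we see that the oscillation of $x$ on this subarc is at most
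\begin{equation}\label{hor}
C\sum_{2^{j+1}\ge L_1}2^{jp/\sigma}R(2^j).
\end{equation}
If $I_2<\infty$, this tends to $0$ as $L_1\to\infty$.

\medskip\noindent\emph{The sets of Theorem \ref{T3}.}
In case (a), take $G=\emptyset$. By \eqref{near}, estimate \eqref{hor} applies to the whole path. So $I_2<\infty$ implies $\Sigma\subset\{0\}$.

In case (b), the porosity of $M$ gives \eqref{por} with $G=\R^{1+n}$ if $c_1$ is large. Then $f\le R$. The duration of a path is at most $K_1\int_{L_1}^\infty R^\sigma dL$, and its spatial length is at most $K_1\int_{L_1}^\infty R\,dL$. Thus $I_1<\infty$ forces $\bar t=0$, and $I_3<\infty$ implies $\Sigma\subset\{0\}$.

\medskip\noindent\emph{Networks: $\Sigma\subset\Gamma_+$.}
Let $|\Gamma|$ be the length of $\Gamma$. Since $\Gamma$ is connected, a Euclidean ball of small radius $\varepsilon$ centered on $\Gamma$ contains a part of $\Gamma$ of length at least $\varepsilon$.

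Take $G=\emptyset$, and consider a path lying within Euclidean distance $\varepsilon$ of $\Gamma$. Let $y_0$ be its starting point, and let $y_{i+1}$ be its last point with $|y_{i+1}-y_i|\le4\varepsilon$. Continue until the endpoint $y_J$ is reached. The open Euclidean balls of radius $2\varepsilon$ about $y_0,\dots,y_{J-1}$ are disjoint, and each contains length at least $\varepsilon$ of $\Gamma$. Hence $J\le|\Gamma|/\varepsilon$. The polygon $y_0\dots y_J$ has length at most $4|\Gamma|$, and $t$ is nondecreasing along it.

By \eqref{near} we may let $\varepsilon\to0$. A subsequence of the polygons converges to a rectifiable curve $\zeta$ in $\Gamma$ from $0$ to $\bar z$, along which $t$ is nondecreasing. Thus $\bar z\in\Gamma_+$. Note that each point of $\zeta$ is a limit of points of the paths.

\medskip\noindent\emph{Networks: $I_2<\infty$.}
Suppose that $t=t^*$ on a nonconstant piece of $\zeta$. This piece contains an open subarc of one of the arcs of $\Gamma$. So there are a point $z^*$ of $\zeta$ and $\varrho>0$ such that $|z^*|>3\varrho$ and $\Gamma\cap\{|z-z^*|<3\varrho\}\subset\{t=t^*\}$. The approximating paths cross the shell $\{\varrho\le|z-z^*|\le2\varrho\}$. On such a crossing \eqref{near} gives $|t(L)-t^*|\le(2R(L))^\sigma$. By \eqref{hor}, the diameter of the crossing tends to $0$, which is impossible. Hence $t$ is strictly increasing along $\zeta$, parametrized by arc length.

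\medskip\noindent\emph{Networks: $I_1<\infty$.}
For $\kappa\ge1$, let $E$ be the set of $t\in\R$ such that $\Gamma\cap\{|t'-t|<h\}$ has length at most $\kappa h$ for every $h>0$. The weak maximal inequality shows that $\R\setminus E$ has measure at most $C|\Gamma|/\kappa$, with an absolute constant $C$.

Let $t\in E$ and let $r$ be small. A subset of $\Gamma\cap\{|t'-t|\le r^\sigma\}$ which is $2r^\sigma$-separated in the Euclidean metric has at most $2\kappa$ points. So this part of $\Gamma$ is covered by at most $2\kappa$ Euclidean balls of radius $2r^\sigma=o(r)$. Consequently each ball $\B((t,x),r)$ contains a ball of radius $c_\kappa r$ on which $\delta\ge c_\kappa r$. By \eqref{pot}, condition \eqref{por} holds, with a constant depending on $\kappa$, for
\[
G=E\times\R^n,\qquad R(L)=w(L/A)/c_\kappa .
\]
The corresponding paths spend time at most $K_1\int_{L_1}^\infty R^\sigma dL$ in $G$, and this tends to $0$. Hence $\bar t\le C|\Gamma|/\kappa$. Since $\kappa$ is arbitrary, $\bar t=0$.

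This proves all the upper bounds for $\Sigma$. Finally, if $I_2<\infty$, then $\ell(r)^{p/\sigma}\le C/r$, so $\ell(r)r^p\le C\ell(r)^{p/\sigma}r^{p-1/p}$. For $p\ge1$ this gives $I_1<\infty$, as asserted in Theorem \ref{T2}.

\subsection*{Lower bounds for $\Sigma$}

By (S2), $0\in\Sigma$. Put $b=0$ outside $S$ and $R(L)=w(AL)/(3A)$. We may assume that $\theta\le1/(\lambda-p)$ in (S2). By \eqref{pot}, the first condition in \eqref{strong} holds if
\begin{equation}\label{past}
\delta_-(z(L))\le2R(L).
\end{equation}
Our paths start at $(t_k,0)$ with the level $L_0=\ell(3Ar_k)/A$. Then $R(L_0)=r_k$, $L_0\to\infty$, and (S2) gives the initial bound required in Theorem \ref{T1}(b).

To prove that $\bar z\in\Sigma$, it now suffices to do the following. For each large $N$ and all large $k$, we construct a $K_0$-path with $f\le R$, $L_1\ge N$ and \eqref{past}, whose endpoint tends to $\bar z$ as $N\to\infty$.

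Put $R_j=R(2^{j+1})$ and
\[
a_j=(R_j^\sigma-R_{j+1}^\sigma)^{1/\sigma},\qquad U_j=2^ja_j^\sigma,\qquad V_j=2^{jp/\sigma}a_j .
\]
We have $R_j^\sigma=\sum_{i\ge j}a_i^\sigma$ and $R_j\le\sum_{i\ge j}a_i$. By \eqref{ser}, $I_1=\infty$ implies $\sum U_j=\infty$, and $I_2=\infty$ implies $\sum V_j=\infty$. If both integrals diverge, then
\begin{equation}\label{min}
\sum_j\min\{U_j,V_j\}=\infty .
\end{equation}
Indeed, for $p\ge1$ we have $V_j\ge U_j^{1/\sigma}\ge\min\{U_j,1\}$. For $p<1$ we have $U_j=2^{j(1-p)}V_j^\sigma$. So $U_j<V_j$ only if $V_j<2^{-j(1-p)/p}$, and these terms $V_j$ have a finite sum.

Let $\zeta:[0,s_1]\to\Gamma$ be a $1$-Lipschitz curve from $0$ to $\bar z$ along which $t$ is nondecreasing. If $I_1=I_2=\infty$, put $v_j=\min\{U_j,V_j\}$. If $\zeta$ lies in $\{t=0\}$ and $I_2=\infty$, put $v_j=V_j$ instead. In both cases $\sum v_j=\infty$. Define
\[
z(L)=\zeta(s(L))+(\vartheta(L),0),\qquad s(L_0)=0,\quad\vartheta(L_0)=t_k,
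\]
where for $2^j<L<2^{j+1}$
\[
-s'=K_02^{-j-1}v_j,\qquad-\vartheta'=K_02^{-j-1}a_j^\sigma .
\]
We stop at the level $L_1$ at which $s=s_1$. For large $k$ this happens with $L_1\ge N$.

Let $f^\sigma=-t'/K_0$. Since $t$ is nondecreasing along $\zeta$, and either $v_j\le U_j$ or $t$ is constant along $\zeta$, we have
\[
2^{-j-1}a_j^\sigma\le f^\sigma\le2^{-j-1}(a_j^\sigma+U_j)\le a_j^\sigma\le R(L)^\sigma .
\]
Also $|x'|\le K_02^{-j-1}V_j\le K_0f$. So $z(L)$ is a $K_0$-path with $f\le R$. Finally $\vartheta(L)\le t_k+R_j^\sigma\le2R(L)^\sigma$. This gives \eqref{past} and shows that the endpoint is within $2R(N)$ of $\bar z$. Hence $\bar z\in\Sigma$. This completes the three main cases of Theorem \ref{T2}, and Theorem \ref{T3}(a).

In the remaining cases we take $f=R$. Let $I_1=\infty$, and let $x=\gamma(t)$ be a Lipschitz graph in $\Gamma$ issuing from the origin. Put $x(L)=\gamma(t(L)-t_k)$. Then $|x'|\le CK_0R^\sigma\le K_0R$ at large levels, and \eqref{past} holds. Since $\int^\infty R^\sigma dL=\infty$, any point of the graph is reached, with delay $t_k$, at a level $L_1\ge N$ when $k$ is large.

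In Theorem \ref{T3}(b), let $x(L)$ follow a curve of length $s_1$ in $M$ from $0$ to $\bar x$ with speed $K_0R(L)$. The path lies in $\Gamma$. If $I_3=\infty$, it reaches $\bar x$ at a level at least $N$ and at a time at most $t_k+s_1R(N)^p$. Thus $(0,\bar x)\in\Sigma$. If $I_1=\infty$, then also $I_3=\infty$. Given $\bar t\in(0,T)$, choose $N'$ with $K_0\int_N^{N'}R^\sigma dL>T$. We reach $\bar x$ at a level at least $N'$ and continue with $x'=0$ until $t=\bar t$. Since $\Sigma$ is closed, $\Sigma=\Gamma$. Theorems \ref{T2} and \ref{T3} are proved.\qed

\begin{lemma}\label{Ldirac}
Under \eqref{flat} and \eqref{pot}, the solutions $u_k$ of \eqref{heat} have a point source.
\end{lemma}

\begin{proof}
The heat kernel satisfies $\mathcal E(z)\le C\|z\|^{-n}$. Since $0\in\Gamma$, we have $b(z)\le\exp(-\ell(A\|z\|)/A)$. By \eqref{flat}, $b\,\mathcal E^\lambda$ is integrable. Hence $u_k$ exists, increases with $k$, and satisfies $0\le u_k\le k\mathcal E$, see \cite[Section 2]{ShV3}. This gives (S1).

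Put $\theta=1/(2A(\lambda-1))$, and for large $k$ define $r_k$ by $k=e^{\theta\ell(3Ar_k)}$. In $(0,r_k^2]\times B(0,2r_k)$ we have, for large $k$,
\[
bu_k^{\lambda-1}\le C\|z\|^{-n(\lambda-1)}\exp\big(-\ell(A\|z\|)/(2A)\big)\le1 .
\]
So $e^tu_k$ is at least $k$ times the Dirichlet heat kernel of $B(0,2r_k)$ with pole at $0$. Therefore $u_k(r_k^2,\cdot)\ge ckr_k^{-n}\ge k$ in $B(0,r_k)$, which is (S2).
\end{proof}

\noindent\textbf{Proof of Corollary \ref{C1}.}
Apply Theorem \ref{T3}(a) with $M=\R^n$ and a strictly decreasing $\ell(r)$ comparable to $\omega(r^2)/r^2$. The condition $I_2<\infty$ is exactly \eqref{dini}, which proves the first assertion.

Let $I_2=\infty$. In the construction above, take $\zeta(s)=(0,sx/\varrho)$, $0\le s\le\varrho$, where $|x|\le\varrho$. The final time of the path does not depend on $x$. So for all $m,\varrho>0$ there are arbitrarily small times at which $u_\infty\ge m$ in $B(0,\varrho)$. By the comparison principle for \eqref{heat}, $u_\infty$ dominates the solution with initial datum $m\mathbf 1_{B(0,\varrho)}$. Letting $\varrho\to\infty$ and then $m\to\infty$, we get $u_\infty\ge U$. The reverse inequality holds because $u_k\le U$.\qed

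\medskip\noindent\textbf{Example 1.}
Let $p=1$, and let $\ell(r)=r^{-2}|\ln r|^{-s}$ for small $r$. For any network, $\Sigma=\Gamma_+$ if $s\le1$, $\Sigma=\Gamma_+\cap\{t=0\}$ if $1<s\le2$, and $\Sigma=\{0\}$ if $s>2$.

\section{Limiting profile of large solutions: proof of Theorem \ref{T4}}

(a) Put $b=1$ outside $Q$ and $F=S\setminus((0,T]\times\Omega)$. Every solution in $Q$ belongs to $\U(F)$. Let $R(L)=c_1w_0(L/A)$. For large $L$, \eqref{fin} gives $\{b<e^{-L}\}\subset\Pi(L/A)$. If $c_1$ is large, then \eqref{por} holds with $G=\R^{1+n}$ and some constant. Indeed, when $w_0=w$ this follows from the porosity of $M$. When $w_0=\tau^{1/\sigma}$, it follows because $\Pi(L/A)$ lies in a time layer of thickness $(R(L)/c_1)^\sigma$.

The choice $L=2N$, $h=N^{-1/\sigma}w_0(2N)$ in \eqref{D} shows that $D(N)\ge w_0(2N)$. Thus
\[
R(2AN)\le c_1\min\{D(N),w(N)\}.
\]
Let $z_0=(\bar t,x_0)$ be a Lebesgue point in the region described in (a). If $C$ and $N$ are large, then $\dist(z_0,F)>3R(2AN)$. Suppose that $|u(z_0)|>e^{CN}$. Theorem \ref{T1}(a), with $2AN$ in place of $N$, gives a path with $f\le R$ such that each $z(L)$ is within $R(L)$ of $\Pi(L/A)$.

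At $L=L_1$ this gives $\dist(x_0,M)\le C'w(N)$. At $L=L_0$ it gives
\[
K_1\int_{L_1}^{L_0}f^\sigma dL\le T-t(L_0)\le(1+c_1^\sigma)\,\tau(L_0/A).
\]
So for a small constant $c'$ the function $h(s)=c'f(As)$, extended by zero to $[N,L_0/A]$, is admissible in \eqref{D}. The spatial length of the path is therefore at most $C'D(N)$. The path starts near $t=T$ and within $R(2AN)$ of $F$. Hence $x(L_0)$ is within $R(2AN)$ of $\R^n\setminus\Omega$, and $d(x_0)\le C'D(N)$. The constants $C'$ do not depend on $C$. For large $C$ the two bounds contradict the choice of $z_0$.

\medskip
(b) Put $b=0$ outside $Q$ and $u=\infty$ for $x\notin\Omega$. Each truncation of $u$ is constant near the lateral boundary. So $u$ is a supersolution on $[t_0,T)$ for every $t_0>0$. We apply Theorem \ref{T1}(b) with $\theta=1/(\lambda-p)$ and $R(L)=w_0(AL)/2$.

Let $c\le K_0/(2A^2)$ and $d(x)<cD(N)$. Choose $L^*>N$ and a function $h$ on $[N,L^*]$, admissible in \eqref{D}, with $\int h\,ds>d(x)/c$. Extend $h$ to $[N/2,N)$ by the constant $(2/N)^{1/\sigma}w_0(L^*)$. Put
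\[
L_1=\frac N{2A},\qquad L_0=\frac{L^*}A,\qquad f(L)=\frac{h(AL)}2\le R(L).
\]
For large $N$ we have
\begin{gather*}
K_0\int_{L_1}^{L_0}f^\sigma dL\le\frac{\tau(L^*)}2,\\
K_0\int_{L_1}^{L_0}f\,dL\ge\frac{K_0}{2A}\Big(\frac{d(x)}c+\Big(\frac N2\Big)^{p/\sigma}w_0(L^*)\Big)\ge Ad(x)+R(L_0).
\end{gather*}
Join a point $y\in\partial\Omega$ to $x$ by a curve in $M$ of length at most $Ad(x)$. Precede this curve by the segment from $y+R(L_0)\mathbf n$ to $y$, where $\mathbf n$ is the outward unit normal at $y$. By the second inequality, a $K_0$-path with the function $f$ can run through the whole curve. We let it end at any prescribed time $t\in(T-\tau(L^*)/2,T)$. By the first inequality, $T-t(L)\le\tau(L^*)\le\tau(AL)$ along the path.

By the exterior ball condition, $B(x(L_0),R(L_0))$ lies outside $\Omega$, where $u=\infty$. For the same reason, a ball $B(x(L),R(L))$ centered on the normal segment can meet $\Omega$ only if it lies in $B(y,2R(L))$. Hence $\B^+(z(L),R(L))\cap Q\subset\Pi(AL)$ for all $L$, and \eqref{fin} gives \eqref{strong}. Theorem \ref{T1}(b) yields $u(t,\cdot)\ge e^{\theta N/(8A)}$ near $x$.\qed

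\medskip\noindent\textbf{Example 2.}
Let $\alpha,\nu>0$ and
\[
b(t,x)=\tfrac12\exp\big(-(T-t)^{-\alpha}\big)+\tfrac12\exp\big(-\dist(x,M)^{-\nu}\big).
\]
Then \eqref{fin} holds with $\tau(L)=L^{-1/\alpha}$ and $w(L)=L^{-1/\nu}$ for large $L$. An admissible $h$ in \eqref{D} satisfies
\[
\int_N^Lh\,ds\le\min\Big\{L^{p/\sigma}\tau(L)^{1/\sigma},\ \int_N^\infty w\,ds\Big\}.
\]
There are three cases.

1) Let $\gamma:=\max\big\{\frac{1/\alpha-p}{p+1},\frac1\nu-1\big\}>0$. A constant $h$ on $[N,2N]$ shows that $D(N)$ is comparable to $N^{-\gamma}$. There is no interior blow-up. Along $M$, near $\partial\Omega$, the limiting profile of every large solution lies between $\exp(c\,d(x)^{-1/\gamma})$ and $\exp(C\,d(x)^{-1/\gamma})$. For $\alpha=1/(p+\mu)$, $\mu>0$, and $\nu\ge1$ we get $1/\gamma=(p+1)/\mu$. So the exponent in the upper estimate of \cite{ShY} is attained.

2) Let $\nu\ge1$ and $\alpha=1/p$. The same choice of $h$ gives $0<D_\infty<\infty$. The singularity penetrates along $M$ to a depth between $cD_\infty$ and $CD_\infty$.

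3) Let $\nu\ge1$ and $\alpha>1/p$. For any $\kappa>1$ and large $L$, the function $h(s)=s^{-1}\mathbf 1_{[L/\kappa,L]}(s)$ is admissible and has integral $\ln\kappa$. Hence $D\equiv\infty$, and every large solution blows up on all of $M$.

\end{document}
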